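\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title{Optimal Morse Matchings of Random Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how far a random simplicial complex is from having a perfect discrete Morse function. Let $k\ge2$ and $p=n^{-\alpha}$ with $1/(k+1)<\alpha<1/k$, so that the reduced rational homology of the random clique complex $X(n,p)$ is concentrated in degree $k$. We prove that, with high probability, the minimum number of critical simplices exceeds the sum of the rational Betti numbers by $\Theta\bigl(n^{k-2}p^{\binom{k-2}{2}-3}\bigr)$. In particular, no Morse matching exhibits $X(n,p)$ as a bouquet of $k$-spheres. For the Linial--Meshulam complex $Y_d(n,p)$ with $80d\log n/n\le p\le c/\sqrt n$ the gap is $\Theta(n^{d-2}p^{-2})$, although for $d\ge3$ this complex is a bouquet of spheres. Both results come from an inverse-square law for the multi-parameter model of random complexes. A simple algorithm attains the bounds.
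\end{abstract}

\section{Introduction}

A Morse matching pairs off simplices of a complex so that only the unpaired, or critical, simplices are needed to describe its homotopy type~\cite{Fo98,Ch00}. Such matchings serve to shrink a complex before its homology is computed. They are also a standard way to prove that a complex is a bouquet of $k$-spheres, for it suffices to find a matching whose critical simplices are one vertex and some $k$-simplices. The number of critical simplices is never below the sum of the Betti numbers, and a matching that attains this bound is called perfect. Minimizing the number of critical simplices is NP-hard~\cite{JP06} and hard to approximate~\cite{BR19,BR21}.

Random complexes look like an easy case. For $p=n^{-\alpha}$ with $1/(k+1)<\alpha<1/k$, the reduced rational homology of the random clique complex is concentrated in degree $k$, and Kahle conjectured that for $k\ge3$ the complex is a bouquet of $k$-spheres~\cite{Ka09,Ka14}. Greedy matchings already leave only a vanishing fraction of the $(k-1)$-simplices critical. One may hope that a better matching leaves none. We show that this is impossible, and we find the order of magnitude of the number that must remain.

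\subsection{The Min Morse Matching Problem on random complexes}

Let $c_j(\VV)$ be the number of critical $j$-simplices of a Morse matching $\VV$ on a complex $X$, and let $\beta_j$ be the Betti numbers of $X$ over a given field. The \emph{excess} of $\VV$ is
\[
\ex(\VV)=\sum_j\bigl(c_j(\VV)-\beta_j\bigr),
\]
and $\ex(X)$ is its minimum over all $\VV$. The problem is to determine $\ex(X)$ for the standard random complexes, in particular to decide whether it is zero, and to find efficiently a matching whose excess is within a constant factor of the minimum. We approximate the excess because the total number of critical simplices is dominated by $\beta_k$, which no matching can avoid.

\subsection{Prior work}

Write $f_j$ for the number of $j$-simplices, and $\Delta$ for the expected number of cofacets of a $(k-1)$-simplex. Kahle~\cite{Ka09} analysed a lexicographic matching on random clique complexes, which leaves about a $1/\Delta$ fraction of the $(k-1)$-simplices critical. Tem\v{c}inas et al.~\cite{TNR21} proved central limit theorems for its critical counts. Bauer and Rathod~\cite{BR21} extended Kahle's construction to the multi-parameter model of Costa and Farber~\cite{CF16}, and noted that these methods do not give approximation algorithms. Malen~\cite{Ma23} showed that $X(n,p)$ collapses to a $k$-dimensional complex when $\alpha>1/(k+1)$. See~\cite{IH26} for recent work on the bouquet conjecture.

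In the ranges we study, the lower bounds known to us concern $k=2$. There the fundamental group is nontrivial~\cite{BHK11,Ba12,CFH15}, so some edge must be critical. Cohen Antonir et al.~\cite{CPSTZ25} studied the closely related question of when a spanning tree activates a random graph by closing triangles. They found the exponent of the threshold, and its order of magnitude for trees of restricted diameter. For $k\ge3$ the complexes are simply connected, and we know of no earlier bound beyond the Morse inequalities.

\subsection{Summary of results}

We prove that in the multi-parameter model the minimum of $c_{k-1}(\VV)$ is
\[
\Theta\bigl(f_{k-1}/\Delta^2\bigr)
\]
with high probability, under the mild condition~\eqref{eq:H} below (Theorems~\ref{thm:lower} and~\ref{thm:upper}). So the lexicographic matching can be improved by a factor of order $\Delta$, and by no more.

For the random clique complex, with $np^k\ge k\log n$ and $np^{k+1}\le c/\log n$, we obtain
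\[
\ex\bigl(X(n,p)\bigr)=\Theta\bigl(n^{k-2}p^{\binom{k-2}{2}-3}\bigr)
\]
over $\QQ$ (Theorem~\ref{thm:clique}). This covers every $p=n^{-\alpha}$ with $0<\alpha<1/2$ and $1/\alpha$ not an integer. For the Linial--Meshulam complex, with $80d\log n/n\le p\le c/\sqrt n$, we obtain $\ex(Y_d(n,p))=\Theta(n^{d-2}p^{-2})$ over every field (Theorem~\ref{thm:LM}). In both cases Algorithm~\ref{alg:link} approximates the minimum excess within a constant factor.

The main step is a lower bound in dimension two. First moment bounds of a similar kind are used for contagious sets in random graphs~\cite{FKR17,AK21}, where the freedom to choose the initial set saves a logarithmic factor. Here it saves nothing, which we prove by a pruning argument with telescoping weights. Averaging over links then carries the bound to every dimension.

\section{Background}

Throughout, $k\ge2$ is fixed, logarithms are natural unless a base is shown, and implied constants depend only on $k$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one.

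\subsection{Discrete Morse theory}

The \emph{Hasse graph} of a simplicial complex $X$ has an arc from each nonempty simplex to each of its nonempty facets. A \emph{Morse matching} is a matching in this graph whose reversal creates no directed cycle~\cite{Ch00}. Unmatched simplices are \emph{critical}.

We use two standard observations about an arbitrary matching. First, after the reversal every directed cycle alternates between two consecutive dimensions. Second, suppose that a real function on simplices does not increase on passing to a facet and is constant on matched pairs. Then every directed cycle lies in one of its level sets.

Forman~\cite{Fo98} showed that the homology of $X$ is computed by a chain complex with $c_j(\VV)$ generators in degree $j$. Hence $\beta_j\le c_j$ for all $j$, and $\beta_k\ge c_k-c_{k-1}-c_{k+1}$. It follows that
\begin{equation}\label{eq:excess}
c_{k-1}-\beta_{k-1}\;\le\;\ex(\VV)\;\le\;2\sum_{j\ne k}c_j .
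\end{equation}

\begin{defn}[Generating set]
A set $S$ of edges of a complex $Z$ is \emph{generating} if the other edges can be listed so that each of them lies in a $2$-simplex of $Z$ whose two remaining edges belong to $S$ or come earlier in the list. We write $s(Z)$ for the minimum size of a generating set.
\end{defn}

The \emph{link} $\lk\rho$ of a simplex $\rho$ consists of the simplices $\tau$ disjoint from $\rho$ with $\tau\cup\rho\in X$. We allow $\rho=\emptyset$, whose link is $X$.

\begin{lem}\label{lem:gen}
Let $\VV$ be a Morse matching on $X$, and let $D$ be the set of $(k-1)$-simplices that are not matched to $k$-simplices. For every simplex $\rho$ with $k-2$ vertices, the edges $xy$ of $\lk\rho$ with $\rho\cup\{x,y\}\in D$ form a generating set of $\lk\rho$.
\end{lem}
\begin{proof}
List the $(k-1)$-simplices outside $D$ in reverse topological order of the reoriented Hasse graph. If $\tau$ is matched to the $k$-simplex $\sigma$, there is a directed path from $\tau$ to each other facet of $\sigma$. So these facets are in $D$ or precede $\tau$. When $\tau=\rho\cup\{x,z\}$ we have $\sigma=\rho\cup\{x,y,z\}$ for some $y$. Then $xyz$ is a $2$-simplex of $\lk\rho$ of the required kind for the edge $xz$.
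\end{proof}

\subsection{Random simplicial complexes}

The \emph{multi-parameter complex}~\cite{CF16} has vertex set $[n]$ and parameters $p_1,p_2,\dots$, which may depend on $n$. For each set of $i+1\ge2$ vertices we toss an independent coin with success probability $p_i$. A set is a simplex if the coins of all its subsets succeed. We need three special cases.
\begin{itemize}
\item The random clique complex $X(n,p)$ has $p_1=p$ and $p_i=1$ for $i>1$.
\item The Linial--Meshulam complex $Y_d(n,p)$~\cite{LM06,MW09} has $p_i=1$ for $i<d$, $p_d=p$, and $p_i=0$ for $i>d$.
\item The complex $Z(m,p,q)$ has $m$ vertices, $p_1=p$, $p_2=q$, and $p_i=0$ for $i>2$.
\end{itemize}
Put
\[
P_j=\prod_{i=1}^{j}p_i^{\binom ji},\qquad N_j=nP_j,\qquad
\mu=\frac{N_0N_1\cdots N_{k-1}}{N_k^2}.
\]
A simplex with $j$ vertices has about $N_j$ cofacets on average, so $N_k$ plays the role of $\Delta$. Our standing assumption is
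\begin{equation}\label{eq:H}\tag{H}
N_k\ge2,\qquad N_{k-1}\ge\log^7n,\qquad N_k^2\log n\le c\,N_{k-1},
\end{equation}
where $c=c(k)>0$ is a sufficiently small constant. If $p_1=\dots=p_{k-1}=1$, the factor $\log n$ in the last inequality may be omitted.

\begin{lem}\label{lem:links}
Let $\rho$ be a set of $j$ vertices, and condition on $\rho$ being a simplex. Each other vertex lies in $\lk\rho$ independently with probability $P_j$. Given the vertex set $U$ of the link, its $2$-skeleton is distributed as $Z(|U|,p,q)$, where $p=P_{j+1}/P_j$ and, if $p>0$, $pq=P_{j+2}/P_{j+1}$.
\end{lem}
\begin{proof}
A nonempty set $\tau$ whose proper subsets are in $\lk\rho$ belongs to $\lk\rho$ exactly when the coins of all sets $\tau\cup\rho'$ with $\rho'\subseteq\rho$ succeed. Different sets $\tau$ use different coins. For $|\tau|=1,2,3$ the probability is $P_j$, $\prod_ip_{i+1}^{\binom ji}$ and $\prod_ip_{i+2}^{\binom ji}$ respectively. Pascal's rule gives the stated formulas.
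\end{proof}

Assume~\eqref{eq:H}. Since $N_0\ge\dots\ge N_{k-1}\ge\log^7n$, Chernoff's inequality and a union bound show that w.h.p.
\begin{equation}\label{eq:deg}
\text{every simplex with $j\le k-1$ vertices has between $N_j/2$ and $2N_j$ cofacets.}
\end{equation}
In that case $f_j=\Theta(N_0\cdots N_j)$ for $j\le k-1$. In particular $\mu=\Theta(f_{k-1}/N_k^2)$, and
\begin{equation}\label{eq:low}
f_0+\dots+f_{k-2}=O\bigl(\mu N_k^2/N_{k-1}\bigr).
\end{equation}

\section{An $\Omega(p^{-3}q^{-2})$ lower bound for random $2$-complexes}\label{sec:two}

In this section $Z=Z(m,p,q)$ with $m\to\infty$, and $G$ is the graph of $Z$. Put $r=pq$ and $M=p^{-3}q^{-2}$. For a sufficiently large absolute constant $C_0$ we assume
\begin{equation}\label{eq:Z}
mp^2q\ge1,\qquad\text{and}\qquad
M\ge\begin{cases}C_0\,m&\text{if }p=1,\\ C_0\,m\log m&\text{if }p<1.\end{cases}
\end{equation}
The goal is to show that $s(Z)=\Omega(M)$.

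A direct union bound over generating sets pays a logarithmic price for each of their edges. To avoid it, we stop the generation process when its spectral radius reaches a small multiple of $1/r$. We then prune what has been built, until all edges except some randomly marked ones lie in two triangles. For the pruned object the logarithmic prices cancel.

\textbf{Notation.} We write $\|H\|$ for the spectral radius of a graph $H$, and identify $H$ with its edge set. We fix
\[
\gamma=10^{-11},\qquad\lambda=\gamma/r,\qquad B=\lambda^2/p=\gamma^2M,\qquad\theta=8p/\lambda .
\]
Let $\NN$ be the set of vectors in $\mathbb{R}^m$ of Euclidean norm at most $16$ whose entries have the form $2^j/\sqrt m$ with an integer $j\ge0$. The exponents $j$ of such a vector sum to at most $256m$, so $|\NN|\le2^{257m}$. To \emph{round} a nonnegative vector is to replace each entry by the least number of the form $2^j/\sqrt m$, $j\ge0$, that is not smaller.

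\subsection{Extracting a fragment}

We begin with a property of $G$. The separation of heavy and light pairs goes back to Kahn and Szemer\'edi~\cite{FKS89}.

\begin{lem}\label{lem:heavy}
W.h.p.\ $\|G\|\ge\lambda\ge1$, and every nonnegative unit vector $\psi$ satisfies
\[
\sum_{xy\in G:\ \psi_x\psi_y>\theta}\psi_x\psi_y\le\lambda/4 .
\]
\end{lem}
\begin{proof}
By~\eqref{eq:Z} we have $mp\ge1/r$ and $r^{-2}=pM$. Hence $1/r\ge\sqrt{C_0m}$ if $p=1$, and $1/r\ge C_0\log m$ if $p<1$. In particular $\lambda\ge1$ and $mp\ge\log m$.

Let $A$ be the adjacency matrix of $G$, and let $E=A-p(J-I)$, where $J$ is the all-ones matrix. If $p=1$ then $E=0$. Otherwise we use the fact that $\|E\|=O(\sqrt{mp})$ with probability $1-O(1/m)$ whenever $mp\ge\log m$~\cite[Theorem~5.2]{LR15}, together with $\lambda^2\ge\gamma^2C_0\,mp\log m$. In both cases, w.h.p.
\[
\|E\|\sqrt{\log_2(2m)}\le\lambda/4 .
\]
As $mp\ge\lambda/\gamma$, this gives $\|G\|\ge p(m-1)-\|E\|\ge\lambda$.

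For integers $i\ge0$ let $U_i=\{x:2^{-i-1}<\psi_x\le2^{-i}\}$ and $V_i=\{y:\psi_y>2^i\theta\}$. Every ordered pair with $\psi_x\psi_y>\theta$ lies in some $U_i\times V_i$. Since $1/\theta\le m$, at most $\log_2(2m)$ of the sets $V_i$ are nonempty. On $U_i\times V_i$ we have $\psi_x\psi_y>\theta/2$. Summing over the $i$ with $V_i\ne\emptyset$, we obtain
\[
\sum_i\sum_{U_i\times V_i}A_{xy}\psi_x\psi_y
\le p\sum_i\sum_{U_i\times V_i}\psi_x\psi_y+\|E\|\sum_i\|\psi|_{U_i}\|
\le\frac{2p}{\theta}+\|E\|\sqrt{\log_2(2m)}\le\frac\lambda2 .
\]
The left side counts each edge in question twice.
\end{proof}

\begin{defn}[Cherry, Derivation]
A \emph{cherry} is a path $xyz$ on three vertices of $[m]$, identified with its reverse. Its \emph{arms} are $xy$ and $yz$, and its \emph{base} is $xz$. A \emph{derivation} is a pair $W=(S,\CC)$, where $S$ is a set of vertex pairs, called \emph{seeds}, and $\CC$ is a set of cherries. We require that the bases be distinct and lie outside $S$, and that $\CC$ can be ordered so that every arm is a seed or the base of an earlier cherry. The \emph{graph} $F$ of $W$ consists of the seeds and the bases. We say that $W$ is \emph{in $Z$} if $F\subseteq G$ and each cherry of $\CC$ spans a $2$-simplex of $Z$.
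\end{defn}

The base is the last edge of its triangle to appear, so the cherries of a derivation span distinct triangles. A derivation with $s$ seeds and $t$ cherries is therefore in $Z$ with probability $p^{s+t}q^t=p^sr^t$.

\begin{defn}[Free edges, Fragment]
The \emph{degree} $\deg f$ of an edge $f\in F$ is the number of cherries of $\CC$ that have $f$ as an arm or base. Edges of degree one are \emph{free}. A derivation is a \emph{fragment} if every edge has positive degree and
\[
\|F\|\le2\lambda,\qquad|F|\ge B/128,\qquad|S|\le2^{-15}B .
\]
\end{defn}

For $a\in\NN$ put $w_a(xy)=\min\{1,a_xa_y/\theta\}$, and let $w_a(W)$ be the product of $w_a(f)$ over the free edges $f$ of $W$.

\begin{lem}\label{lem:extract}
Suppose that the conclusion of Lemma~\ref{lem:heavy} holds and that $s(Z)\le2^{-15}B$. Then there is $a\in\NN$ with $\|a\|\le3$ such that the sum of $w_a(W)$ over the fragments $W$ in $Z$ is at least $1/2$.
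\end{lem}
\begin{proof}
Build $G$ one edge at a time, starting with the edges of a minimum generating set and continuing with the other edges in their listed order. Let $H$ be the first graph in this sequence with $\|H\|\ge\lambda$. One edge changes the spectral radius by at most $1$, so $\|H\|\le2\lambda$. Also, $H$ is the graph of a derivation in $Z$ with at most $2^{-15}B$ seeds.

Let $\psi$ be a nonnegative unit eigenvector of $H$ for the eigenvalue $\|H\|$, and let $a$ be its rounding. Then $\|a\|^2\le4+1$. We have $\sum_{xy\in H}\psi_x\psi_y\ge\lambda/2$, and by Lemma~\ref{lem:heavy} the edges with $\psi_x\psi_y\le\theta$ contribute at least $\lambda/4$ to this sum. Hence
\[
\sum_{f\in H}w_a(f)\ge\frac{\lambda}{4\theta}=\frac B{32}.
\]
Keeping $Z$ fixed, mark each vertex pair $f$ independently with probability $w_a(f)$. By Chebyshev's inequality, with probability at least $1/2$ the graph $H$ has at least $B/64$ marked edges. Suppose that it does.

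We now prune the derivation. As long as there is an unmarked edge of degree at most one, delete it, together with the cherry that uses it if there is one. At each stage the seeds are the remaining edges that are not bases of remaining cherries. This is again a derivation in $Z$. Its number of seeds is the number of edges minus the number of cherries, so it never increases. When no such step is possible, delete all edges of degree zero. These are seeds, so at least $B/64-2^{-15}B\ge B/128$ edges survive. Deleting edges does not increase the spectral radius. The result is therefore a fragment in $Z$ all of whose free edges are marked.

For a given fragment $W$, the probability that all its free edges are marked is $w_a(W)$. The union bound finishes the proof.
\end{proof}

\subsection{Counting fragments}

Given $\varphi\in\NN$ and an integer $h\ge1$, we define weights on vertex pairs and on cherries by
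\[
\kappa=\frac\lambda h,\qquad
\ell(xy)=1+\frac{\kappa}{\varphi_x\varphi_y},\qquad
\omega(xyz)=\frac{\ell(xy)\,\ell(yz)}{\ell(xz)} .
\]

\begin{lem}\label{lem:weights}
Let $a\in\NN$ with $\|a\|\le3$, and let $W=(S,\CC)$ be a fragment whose graph $F$ has $h$ edges. There is $\varphi\in\NN$ such that
\begin{enumerate}
\item[(a)] the cherries with both arms in $F$ have total $\omega$-weight at most $2^{14}\lambda h$;
\item[(b)] $\displaystyle w_a(W)\le17^h\prod_{f\in S}\ell(f)^{-2}\prod_{\chi\in\CC}\omega(\chi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be the adjacency matrix of $F$, and let $d_x$ be the degree of the vertex $x$ in $F$. Put $u_x=a_x+\sqrt{d_x/(2h)}$, so that $\|u\|\le4$. Since $\|A\|\le2\lambda$, the vector
\[
\varphi'=\sum_{j\ge0}\Bigl(\frac{A}{4\lambda}\Bigr)^ju
\]
has norm at most $8$. Entrywise, it satisfies $\varphi'\ge u$ and $A\varphi'\le4\lambda\varphi'$. Let $\varphi$ be its rounding. All entries of $\varphi'$ are at least $1/\sqrt m$, so $\varphi'\le\varphi\le2\varphi'$. Thus $\varphi\in\NN$ and
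\begin{equation}\label{eq:phi}
\varphi\ge a,\qquad A\varphi\le8\lambda\varphi,\qquad d_x\le2h\varphi_x^2\quad\text{for all }x.
\end{equation}

(a) From $\ell(xz)\ge\kappa/(\varphi_x\varphi_z)$ we get
\[
\omega(xyz)\le\frac1\kappa\Bigl(\varphi_x+\frac\kappa{\varphi_y}\Bigr)\Bigl(\varphi_z+\frac\kappa{\varphi_y}\Bigr).
\]
By~\eqref{eq:phi}, the cherries of $F$ with middle vertex $y$ have total weight at most
\[
\frac1{2\kappa}\Bigl((A\varphi)_y+\frac{\kappa d_y}{\varphi_y}\Bigr)^2
\le\frac{(8\lambda\varphi_y+2\lambda\varphi_y)^2}{2\kappa}=50\lambda h\varphi_y^2 .
\]
Summing over $y$ gives at most $50\cdot256\,\lambda h\le2^{14}\lambda h$.

(b) Each cherry contributes a factor $\ell$ for each arm and a factor $\ell^{-1}$ for its base. Every edge that is not a seed is a base exactly once. Therefore
\[
\prod_{f\in S}\ell(f)^{-2}\prod_{\chi\in\CC}\omega(\chi)=\prod_{f\in F}\ell(f)^{\deg f-2}\ge\prod_{f\text{ free}}\ell(f)^{-1},
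\]
because $\ell\ge1$ and all degrees are positive. Finally, $h\ge B/128$ gives $1/\theta=B/(8\lambda)\le16/\kappa$. For a pair $f=xy$ and $L=\kappa/(\varphi_x\varphi_y)$, it follows that
\[
w_a(f)\le\min\{1,16/L\}\le\frac{17}{1+L}=\frac{17}{\ell(f)} .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:kraft}
Fix positive weights $\omega$ on all cherries, a set $S$, an integer $t\ge1$ and a number $Q>0$. Consider the derivations $(S,\CC)$ with $|\CC|=t$ for which the cherries with both arms in the graph of the derivation have total weight at most $Q$. The sum of $\prod_{\chi\in\CC}\omega(\chi)$ over these derivations is at most $(3Q/t)^t$.
\end{lem}
\begin{proof}
Put $z=t/Q$, fix an order on all cherries, and run the following experiment, starting from the graph $S$. Examine the first unexamined cherry $\chi$ with both arms in the current graph. Accept it with probability $z\omega(\chi)/(1+z\omega(\chi))$, and in that case add its base to the graph. Stop when there is no such cherry.

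Let $(S,\CC)$ be one of our derivations, with graph $F$. Consider the run in which an examined cherry is accepted exactly when it belongs to $\CC$. The current graph stays inside $F$. By induction along the order of $\CC$, every member of $\CC$ is eventually examined. So the final graph is $F$, and the examined cherries are precisely those with both arms in $F$. This run has probability
\[
\frac{\prod_{\chi\in\CC}z\omega(\chi)}{\prod_{\chi\text{ examined}}(1+z\omega(\chi))}
\ge z^t\exp(-zQ)\prod_{\chi\in\CC}\omega(\chi).
\]
Different derivations give different runs, so these probabilities sum to at most one. The required sum is thus at most $\exp(zQ)z^{-t}\le(3Q/t)^t$.
\end{proof}

\begin{lem}\label{lem:moment}
For each $a\in\NN$ with $\|a\|\le3$, the expected sum of $w_a(W)$ over the fragments $W$ in $Z$ is at most $2|\NN|\exp(-B/128)$.
\end{lem}
\begin{proof}
Group the fragments by their number $h$ of edges, their number $s$ of seeds, and the vector $\varphi$ given by Lemma~\ref{lem:weights}. The weights $\ell$ and $\omega$ are the same throughout a group. We have $s\le2^{-15}B\le h/2$, so the number of cherries is $t=h-s\ge h/2$. By Lemma~\ref{lem:weights}(b), a fragment $(S,\CC)$ contributes at most
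\[
17^h\prod_{f\in S}p\,\ell(f)^{-2}\prod_{\chi\in\CC}r\,\omega(\chi)
\]
to the expectation.

First fix $S$ and sum over $\CC$. By Lemma~\ref{lem:weights}(a) and Lemma~\ref{lem:kraft}, the second product sums to at most
\[
\bigl(3\cdot2^{14}\,r\lambda h/t\bigr)^t\le(6\cdot2^{14}\gamma)^{h/2}\le1000^{-h}.
\]
Next sum over $S$. Over all vertex pairs,
\[
\sum_fp\,\ell(f)^{-2}\le\frac{p\|\varphi\|^4}{2\kappa^2}\le\frac{2^{15}h^2}{B}.
\]
So the first product sums to at most
\[
\Bigl(\frac{2^{15}h}{B}\Bigr)^s\frac{h^s}{s!}\le\exp\Bigl(\frac{2^{15}hs}{B}\Bigr)\exp(h)\le\exp(2h).
\]
There are at most $2^h$ values of $s$. For fixed $\varphi$ and $h$, the total is therefore at most $(34/1000)^h\exp(2h)\le\exp(-h)$. It remains to sum over $\varphi\in\NN$ and $h\ge B/128$.
\end{proof}

By Lemma~\ref{lem:moment}, Markov's inequality and a union bound over $a$, the conclusion of Lemma~\ref{lem:extract} has probability at most $4|\NN|^2\exp(-B/128)$. This tends to zero, since $B\ge\gamma^2C_0m$ and $C_0$ is large. Together with Lemma~\ref{lem:heavy}, this proves the following theorem.

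\begin{thm}\label{thm:two}
Under~\eqref{eq:Z}, we have $s(Z(m,p,q))>2^{-15}\gamma^2p^{-3}q^{-2}$ with probability tending to one as $m\to\infty$, uniformly in $p$ and $q$.
\end{thm}

\section{An $\Omega(\mu)$ lower bound in every dimension}

A Morse matching has to supply a generating set in each link. The $(k-1)$-simplices that are matched to their facets can be used for this purpose, but there are too few of them.

\begin{lem}\label{lem:average}
Every Morse matching $\VV$ on a complex $X$ satisfies
\[
c_{k-1}(\VV)\ge\binom k2^{-1}\sum_\rho s(\lk\rho)-f_{k-2},
\]
where $\rho$ ranges over the simplices with $k-2$ vertices.
\end{lem}
\begin{proof}
Let $D$ be as in Lemma~\ref{lem:gen}. Each $\rho$ is contained in at least $s(\lk\rho)$ members of $D$, and each member of $D$ contains $\binom k2$ such simplices $\rho$. A member of $D$ is critical or is matched to a $(k-2)$-simplex, so $|D|\le c_{k-1}(\VV)+f_{k-2}$.
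\end{proof}

\begin{thm}\label{thm:lower}
Under~\eqref{eq:H}, w.h.p.\ every Morse matching on the multi-parameter complex has $\Omega(\mu)$ critical $(k-1)$-simplices.
\end{thm}
\begin{proof}
Let $\rho$ be a simplex with $k-2$ vertices, and condition on its link having a given set of $m$ vertices, where $N_{k-2}/2\le m\le2N_{k-2}$. By Lemma~\ref{lem:links}, the $2$-skeleton of the link is $Z(m,p,q)$ with $p=N_{k-1}/N_{k-2}$ and $pq=N_k/N_{k-1}$. Hence
\[
mp^2q=\frac{mN_k}{N_{k-2}}\ge1,\qquad
M=\frac{N_{k-2}N_{k-1}}{N_k^2}\ge\frac m2\cdot\frac{N_{k-1}}{N_k^2}.
\]
So~\eqref{eq:H} implies~\eqref{eq:Z} when $c$ is small. This includes the case $p_1=\dots=p_{k-1}=1$, in which $p=1$. Also $m\to\infty$.

Call $\rho$ \emph{bad} if $m$ is in the above range and $s(\lk\rho)\le2^{-15}\gamma^2M$. By Theorem~\ref{thm:two}, the expected number of bad simplices is $o(N_0\cdots N_{k-3})$, where an empty product is $1$. By Markov's inequality and~\eqref{eq:deg}, w.h.p.\ there are $\Omega(N_0\cdots N_{k-3})$ simplices $\rho$ with $s(\lk\rho)=\Omega(M)$. The sum in Lemma~\ref{lem:average} is then $\Omega(N_0\cdots N_{k-3}M)=\Omega(\mu)$. By~\eqref{eq:low} we have $f_{k-2}=O(c\mu)$. The implied constants do not depend on $c$, so the theorem follows when $c$ is small.
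\end{proof}

\section{A constant-factor approximation algorithm for random complexes}

We now describe a matching that meets the lower bound. It splits the complex according to the $k-1$ largest vertices of each simplex and treats each part separately. Splitting by links is the basis of the decision tree matchings of Forman~\cite{Fo00} and Jonsson~\cite{Jo05}. The use of a spanning forest to match vertices is standard; see~\cite{JP06}.

\begin{defn}[Lower link]
In a complex with ordered vertices, the \emph{lower link} $L_\rho$ of a nonempty simplex $\rho$ is the subcomplex of $\lk\rho$ induced by the vertices that precede all vertices of $\rho$.
\end{defn}

\begin{defn}[Cluster, Thin cluster]
Partition the $2$-simplices of a complex into classes by the transitive closure of the relation of sharing an edge. The simplices of dimension at least two whose triangles lie in a given class, together with their faces, form a \emph{cluster}. A cluster is \emph{thin} if its vertices can be ordered so that each has at most three earlier neighbours in the cluster.
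\end{defn}

Every simplex of dimension at least two lies in exactly one cluster, and different clusters share no edge. In a clique complex, each cluster is the clique complex of its own graph.

\begin{algorithm}[ht]
\caption{The Lower Link Algorithm}\label{alg:link}
\begin{algorithmic}[1]
\Require A simplicial complex $X$ on $[n]$ and an integer $k\ge2$
\Ensure A Morse matching $\VV$ on $X$
\For{each simplex $\rho$ with $k-1$ vertices}
  \State Add $(\tau\cup\rho,\sigma\cup\rho)$ to $\VV$ for each pair $(\tau,\sigma)$ returned by \Call{MatchLink}{$L_\rho$}.
\EndFor
\Statex
\Procedure{MatchLink}{$L$}
  \For{each thin cluster $K$ of $L$}
    \State Order the vertices of $K$ so that each has at most three earlier neighbours.
    \For{each vertex $v$ of $K$}
      \State Take a maximum Morse matching on the lower link of $v$ in $K$, for this order.
      \State For each of its pairs $(\tau,\sigma)$, match $\tau\cup\{v\}$ with $\sigma\cup\{v\}$.
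    \EndFor
  \EndFor
  \State Take a maximal rooted spanning forest in the graph of the unmatched edges of $L$.
  \State Match each vertex that is not a root with the edge to its parent.
  \State \Return the matched pairs.
\EndProcedure
\end{algorithmic}
\end{algorithm}

We write $\comp(L)$ for the number of connected components of $L$.

\begin{lem}\label{lem:correct}
Algorithm~\ref{alg:link} returns a Morse matching with $c_{k-1}=\sum_\rho\comp(L_\rho)$. If $X$ is a clique complex, then every critical simplex of dimension greater than $k$ has the form $\tau\cup\rho$, where $\tau$ lies in a cluster of $L_\rho$ that is not thin.
\end{lem}
\begin{proof}
Consider first \textsc{MatchLink}. Within a thin cluster, the position of the last vertex does not increase on passing to a facet and is constant on matched pairs. So the matching within the cluster is acyclic. A directed cycle that avoids vertices stays in one cluster, so the union of these matchings is acyclic. The pairs taken from the forest create no cycle between dimensions zero and one.

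By Lemma~\ref{lem:gen} with $k=2$, the edges not matched to $2$-simplices form a generating set of $L$. They therefore define a graph with the same components as $L$, and exactly $\comp(L)$ vertices remain critical.

If $L$ is a clique complex, the lower link of $v$ in a thin cluster is a clique complex on at most three vertices. Each of its components is a point, a path or a solid triangle, so a maximum Morse matching leaves only vertices critical. Hence all simplices of dimension at least two in thin clusters are matched.

Every simplex of $X$ with at least $k$ vertices is uniquely of the form $\tau\cup\rho$, with $\rho$ its $k-1$ largest vertices and $\tau\in L_\rho$ nonempty. Smaller simplices are unmatched and lie on no directed cycle. The sum of the $k-1$ largest vertices does not increase on passing to a facet, and it decreases whenever $\rho$ changes. So a directed cycle would lie in a single lower link, which is impossible. The claims about critical simplices follow from $\dim(\tau\cup\rho)=\dim\tau+k-1$.
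\end{proof}

\begin{thm}\label{thm:upper}
Under~\eqref{eq:H}, w.h.p.\ Algorithm~\ref{alg:link} leaves $O(\mu)$ critical simplices of dimension at most $k-1$ in the multi-parameter complex.
\end{thm}
\begin{proof}
Dimensions below $k-1$ are covered by~\eqref{eq:low}. Let $\rho$ be a simplex with $k-1$ vertices and smallest vertex $v$, and let $m_\rho$ be the number of vertices of $L_\rho$. By Lemma~\ref{lem:links}, $m_\rho$ is binomial with parameters $v-1$ and $P_{k-1}$. Given its vertex set, the graph of $L_\rho$ is $G(m_\rho,r)$, where
\[
r=N_k/N_{k-1}\le N_{k-1}^{-1/2}\le\log^{-3}n .
\]
By Chernoff's inequality, w.h.p.\ $m_\rho\ge(v-1)P_{k-1}/2-O(\log n)$ for all $\rho$. Then $1+m_\rho r\ge(1+(v-1)P_k)/2$. By Lemma~\ref{lem:comp} in the appendix and a union bound, w.h.p.\ all $\rho$ satisfy
\[
\comp(L_\rho)\le1+O\Bigl(\frac{1}{r\,(1+(v-1)P_k)^2}\Bigr).
\]
By~\eqref{eq:deg}, each vertex $v$ lies in $O(N_1\cdots N_{k-2})$ simplices $\rho$. Moreover,
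\[
\sum_{v\ge1}\bigl(1+(v-1)P_k\bigr)^{-2}\le1+1/P_k\le2N_0/N_k .
\]
Lemma~\ref{lem:correct} now gives
\[
c_{k-1}\le f_{k-2}+O\Bigl(\frac{N_{k-1}}{N_k}\cdot N_1\cdots N_{k-2}\cdot\frac{N_0}{N_k}\Bigr)=O(\mu).\qedhere
\]
\end{proof}

\subsection{The excess of random clique complexes}

For $X(n,p)$ we have $N_j=np^j$, so that
\[
\mu=n^{k-2}p^{\binom{k-2}{2}-3},\qquad N_k^2/N_{k-1}=np^{k+1}.
\]
Thus~\eqref{eq:H} holds for large $n$ when $np^k\ge2$ and $np^{k+1}\le c/\log n$. It remains to control the dimensions above $k$.

\begin{lem}\label{lem:top}
If $np^k\ge2$ and $np^{k+1}\le c/\log n$, then w.h.p.\ Algorithm~\ref{alg:link} leaves $o(\mu)$ critical simplices of dimension greater than $k$ in $X(n,p)$.
\end{lem}
\begin{proof}
Given its vertex set, $L_\rho$ is a random clique complex $X(m_\rho,p)$. By~\eqref{eq:deg} we may restrict attention to those $\rho$ with $m_\rho\le2np^{k-1}$, for which $m_\rho p^2\le2c/\log n$. Apply Lemma~\ref{lem:cluster} in the appendix. W.h.p.\ none of these lower links has a cluster with at least $(k+2)\log n$ vertices. Their smaller clusters that are not thin contain, in expectation, $O(N_0\cdots N_{k-2})=O(\mu\,np^{k+1})=o(\mu)$ simplices in total. Markov's inequality and Lemma~\ref{lem:correct} complete the proof.
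\end{proof}

Kahle~\cite{Ka14} proved that for fixed $\varepsilon>0$, w.h.p.\ $H^{k-1}(X(n,p);\QQ)=0$ if $np^k\ge(\frac{k+1}{2}+\varepsilon)\log n$. This holds when $np^k\ge k\log n$. We now combine~\eqref{eq:excess} with Theorems~\ref{thm:lower} and~\ref{thm:upper} and Lemma~\ref{lem:top}.

\begin{thm}\label{thm:clique}
For every $k\ge2$ there is $c>0$ such that, if $np^k\ge k\log n$ and $np^{k+1}\le c/\log n$, then w.h.p.
\[
\ex\bigl(X(n,p)\bigr)=\Theta\bigl(n^{k-2}p^{\binom{k-2}{2}-3}\bigr)
\]
over $\QQ$, and Algorithm~\ref{alg:link} returns a matching whose excess has this order. Every Morse matching on $X(n,p)$ has at least this order of critical $(k-1)$-simplices. In particular, none is perfect over $\QQ$, and none has critical simplices only in dimensions $0$ and $k$.
\end{thm}

For example, when $1/4<\alpha<1/3$ the minimum excess is $\Theta(n^{1+3\alpha})$.

\subsection{The excess of Linial--Meshulam complexes}

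For $Y_d(n,p)$ take $k=d$. Then $N_j=n$ for $j<d$ and $N_d=np$, so $\mu=n^{d-2}p^{-2}$. Condition~\eqref{eq:H}, without the logarithm, says that $np\ge2$ and $np^2\le c$. There are no simplices above dimension $d$. Hoffman et al.~\cite{HKP17} proved that w.h.p.\ $H_{d-1}(Y_d(n,p);\mathbb{Z})=0$ if $p\ge80d\log n/n$. In that case $\beta_{d-1}=0$ over every field, and~\eqref{eq:excess} with Theorems~\ref{thm:lower} and~\ref{thm:upper} gives the following result.

\begin{thm}\label{thm:LM}
For every $d\ge2$ there is $c>0$ such that, if $2/n\le p\le c/\sqrt n$, then w.h.p.\ the minimum number of critical $(d-1)$-simplices of a Morse matching on $Y_d(n,p)$ is $\Theta(n^{d-2}p^{-2})$. If moreover $p\ge80d\log n/n$, then w.h.p.
\[
\ex\bigl(Y_d(n,p)\bigr)=\Theta\bigl(n^{d-2}p^{-2}\bigr)
\]
over every field, and Algorithm~\ref{alg:link} returns a matching whose excess has this order.
\end{thm}

For $d\ge3$ and $p\ge80d\log n/n$, the complex is w.h.p.\ simply connected with free reduced homology concentrated in degree $d$. It is therefore homotopy equivalent to a bouquet of $d$-spheres, and the excess is not caused by its homotopy type.

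For $d=2$ the upper end of the range is best possible up to the constant. Kor\'andi et al.~\cite{KPS16} showed that w.h.p.\ a spanning star is a generating set of $Y_2(n,c'/\sqrt n)$ for every constant $c'>1/2$. Matching the other edges with the triangles that generate them, and the leaves of the star with its edges, gives a perfect Morse matching.

\section{Discussion on complexity}

The lower links are obtained by sorting the simplices according to their $k-1$ largest vertices, and together they are no larger than $X$. Clusters and spanning forests are found by graph search. Thinness is tested by repeatedly deleting a vertex of degree at most three, which also produces the required order. The remaining matchings are computed on complexes with at most three vertices. Apart from the sorting, Algorithm~\ref{alg:link} therefore runs in time linear in the size of the Hasse graph.

\section{Conclusions and further work}

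In the ranges we have studied, random complexes admit no perfect Morse matching over $\QQ$, yet a matching of nearly minimum excess is easy to find. The obstruction lies in the links of simplices with $k-2$ vertices, and its size is the number of $(k-1)$-simplices divided by the square of their average degree. One consequence is that the bouquet conjecture cannot be proved by a single Morse matching on $X(n,p)$.

Several questions remain. Theorem~\ref{thm:clique} excludes windows of polylogarithmic multiplicative width around the points $p=n^{-1/k}$, and we have not determined the leading constants. For $d\ge3$ we do not know the threshold at which $Y_d(n,p)$ acquires a perfect Morse matching. Lemma~\ref{lem:average} gives no information once $p\gg n^{-1/2}$, so that problem needs a different argument.

\appendix

\section{Components and clusters in sparse random graphs}

The two estimates below are routine. Clusters of this kind also appear in the work of Kahle~\cite{Ka09} and Malen~\cite{Ma23}.

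\begin{lem}\label{lem:comp}
Let $m\le n$ and $0<r\le\log^{-3}n$. With probability $1-O(n^{-k})$, the graph $G(m,r)$ has at most $1+O\bigl(r^{-1}(1+mr)^{-2}\bigr)$ components.
\end{lem}
\begin{proof}
Put $y=3m\exp(-mr/2)$. If there are at least $2u$ components, the $u$ smallest form a set of between $u$ and $m/2$ vertices that no edge leaves. This has probability at most
\[
\sum_{u\le i\le m/2}\binom mi(1-r)^{im/2}\le\sum_{i\ge u}(y/i)^i .
\]
If $mr\ge(2k+2)\log n$, then $y\le3n^{-k}$, and taking $u=1$ shows that the graph is connected with the required probability. Otherwise take $u=\lceil2y+2k\log n\rceil$, for which the sum is at most $2n^{-k}$. In this case $\log n=O(r^{-1}(1+mr)^{-2})$, by the bound on $r$. The same estimate always holds for $y$.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $n^{-1/k}\le p\le n^{-1/(k+1)}$ and $mp^2\le2c/\log n$, where $c=c(k)$ is small. Put $v_0=\lceil(k+2)\log n\rceil$. With probability $1-O(n^{-k})$, every cluster of $X(m,p)$ has fewer than $v_0$ vertices. The expected number of simplices in clusters that have fewer than $v_0$ vertices and are not thin is $O(1)$.
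\end{lem}
\begin{proof}
Call a graph \emph{chained} if its vertices can be ordered so that the first two are adjacent and each later vertex is adjacent to both ends of an edge among the earlier ones. The graph of a cluster is chained. To see this, list its triangles so that each shares an edge with an earlier one, and order the vertices by first appearance. Any edge of the cluster can serve as the first edge. Initial segments of the order are chained as well.

A cluster that is not thin has a subgraph of minimum degree at least four, say with $v'$ vertices and hence at least $2v'$ edges. Start the order at an edge of this subgraph. Every vertex outside the subgraph then brings two further edges. So a cluster on $v$ vertices that is not thin has at least $2v$ edges.

A chained graph with $v$ vertices and $2v-3+j$ edges is specified by its ordered vertices, its $j$ additional edges, and the edge to which each vertex is attached. Put $\eta=mp^2$. The expected number of such subgraphs of $G(m,p)$ is at most
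\[
m^v\,v^{2j}\,(2v+j)^v\,p^{2v-3+j}\le p^{-3}(2v\eta)^v(2v^2p)^j .
\]
For $v\le v_0$, small $c$ and large $n$, we have $2v\eta\le1/8$ and $2v^2p\le1/2$. Taking $v=v_0$ and summing over $j\ge0$ bounds the probability of a large cluster by $2p^{-3}8^{-v_0}=O(n^{-k})$. Summing over $j\ge3$ shows that the expected number of clusters on $v<v_0$ vertices that are not thin is at most $16v^68^{-v}$. Each has at most $2^v$ simplices, and $\sum_v16v^64^{-v}$ converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK21} O.~Angel and B.~Kolesnik. Large deviations for subcritical bootstrap percolation on the Erd\H{o}s--R\'enyi graph. \emph{J. Stat. Phys.}, 185, 2021.

\bibitem{Ba12} E.~Babson. Fundamental groups of random clique complexes. arXiv:1207.5028, 2012.

\bibitem{BHK11} E.~Babson, C.~Hoffman, and M.~Kahle. The fundamental group of random 2-complexes. \emph{J. Amer. Math. Soc.}, 24:1--28, 2011.

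\bibitem{BR19} U.~Bauer and A.~Rathod. Hardness of approximation for Morse matching. In \emph{Proc. SODA}, pages 2663--2674, 2019.

\bibitem{BR21} U.~Bauer and A.~Rathod. Parameterized inapproximability of Morse matching. arXiv:2109.04529, 2021.

\bibitem{Ch00} M.~K. Chari. On discrete Morse functions and combinatorial decompositions. \emph{Discrete Math.}, 217:101--113, 2000.

\bibitem{CPSTZ25} A.~Cohen Antonir, Y.~Peled, A.~Shapira, M.~Tyomkyn, and M.~Zhukovskii. When does a tree activate the random graph? arXiv:2507.05697, 2025.

\bibitem{CF16} A.~Costa and M.~Farber. Large random simplicial complexes, I. \emph{J. Topol. Anal.}, 8:399--429, 2016.

\bibitem{CFH15} A.~Costa, M.~Farber, and D.~Horak. Fundamental groups of clique complexes of random graphs. \emph{Trans. London Math. Soc.}, 2:1--32, 2015.

\bibitem{FKR17} U.~Feige, M.~Krivelevich, and D.~Reichman. Contagious sets in random graphs. \emph{Ann. Appl. Probab.}, 27:2675--2697, 2017.

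\bibitem{Fo98} R.~Forman. Morse theory for cell complexes. \emph{Adv. Math.}, 134:90--145, 1998.

\bibitem{Fo00} R.~Forman. Morse theory and evasiveness. \emph{Combinatorica}, 20:489--504, 2000.

\bibitem{FKS89} J.~Friedman, J.~Kahn, and E.~Szemer\'edi. On the second eigenvalue in random regular graphs. In \emph{Proc. STOC}, pages 587--598, 1989.

\bibitem{HKP17} C.~Hoffman, M.~Kahle, and E.~Paquette. The threshold for integer homology in random $d$-complexes. \emph{Discrete Comput. Geom.}, 57:810--823, 2017.

\bibitem{IH26} \emph{Integer homology of random flag complexes and bouquets of 3-spheres.} Preprint, arXiv:2612.49161.

\bibitem{Jo05} J.~Jonsson. Optimal decision trees on simplicial complexes. \emph{Electron. J. Combin.}, 12:R3, 2005.

\bibitem{JP06} M.~Joswig and M.~E. Pfetsch. Computing optimal Morse matchings. \emph{SIAM J. Discrete Math.}, 20:11--25, 2006.

\bibitem{Ka09} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.}, 309:1658--1671, 2009.

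\bibitem{Ka14} M.~Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.}, 179:1085--1107, 2014.

\bibitem{KPS16} D.~Kor\'andi, Y.~Peled, and B.~Sudakov. A random triadic process. \emph{SIAM J. Discrete Math.}, 30:1--19, 2016.

\bibitem{LR15} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.}, 43:215--237, 2015.

\bibitem{LM06} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica}, 26:475--487, 2006.

\bibitem{Ma23} G.~Malen. Collapsibility of random clique complexes. \emph{Discrete Math.}, 346(3), 2023.

\bibitem{MW09} R.~Meshulam and N.~Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms}, 34:408--417, 2009.

\bibitem{TNR21} T.~Tem\v{c}inas, V.~Nanda, and G.~Reinert. Multivariate central limit theorems for random clique complexes. arXiv:2112.08922, 2021.

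\end{thebibliography}

\end{document}
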